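# The asymptotic number of propelinear extended perfect codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $1+o(1)$, the number of nonequivalent propelinear extended perfect binary codes of a given length. The lower bound comes from a new construction. The upper bound shows that almost every transitive extended perfect code arises from this construction.

## 1. Introduction

Two codes are *equivalent* if an isometry of the Hamming space maps one onto the other. A code is *transitive* if some group of isometries acts transitively on it, and *propelinear* if some group of isometries acts regularly on it. For codes containing $0$ this is the definition in [1].

Throughout,
$$n=2^m,\qquad k=n-m-1,$$
and $m$ is large. An *extended perfect code* of length $2n$ is a binary code with $2^{2n-m-2}$ words, all of the same parity, and minimum distance 4. Every word of the other parity is adjacent to exactly one codeword.

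**Previous results.** Borges, Mogilnykh, Rifà and Solov'eva [1] proved that Potapov's transitive codes [2] are propelinear. This gives $\exp(\Omega(\sqrt N))$ nonequivalent propelinear extended perfect codes of length $N$.

The best lower bound known to us is due to Krotov and Potapov [3]. Using quadratic functions in the Vasil'ev–Schönheim construction, they obtained $q^{N^2/(2q^2)-O(N\log N)}$ nonequivalent propelinear 1-perfect $q$-ary codes. For binary codes, extended or not, this is $2^{N^2/8-O(N\log N)}$.

In the binary case, their upper bounds are $2^{(1+o(1))N^2\log_2N}$ for propelinear codes and $2^{(1+o(1))(N\log_2N)^2}$ for transitive codes. Roney-Dougal and Tracey [4] proved that $S_d$ has $2^{d^2/16+o(d^2)}$ subgroups. Since the isometry group of the $N$-cube embeds in $S_{2N}$, this lowers both upper bounds to $2^{N^2/4+o(N^2)}$. These results leave even the leading term of the exponent undetermined.

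**New results.**

**Theorem 1.** *The number of nonequivalent propelinear extended perfect binary codes of length $2n=2^{m+1}$ is*
$$\Bigl(1+O\Bigl(\frac{m^2}{n}\Bigr)\Bigr)\,\frac{n^{m-2}}{m!}\;2^{\binom{n-m-1}{2}}. \tag{1}$$
*The same formula holds for transitive codes. For perfect binary codes of length $2n-1$, both numbers are given by (1) with $n^{m-1}$ in place of $n^{m-2}$.*

Even when counted exactly, the extended Krotov–Potapov codes form only $(1+o(1))2^{\binom k2}/|AGL(m,2)|$ classes (Section 2). The number (1) is larger by a factor $n^{(2+o(1))\log_2 n}$. Theorem 1 also shows that almost all transitive perfect binary codes are propelinear, although exceptions exist for every admissible length at least 15 [5].

Over other prime alphabets we determine the leading term of the exponent.

**Theorem 2.** *For a fixed prime $p$, the number of nonequivalent propelinear 1-perfect $p$-ary codes of admissible length $N$ is $p^{N^2/(2p^2)+O(N^{5/3})}$. The same holds for transitive codes.*

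Section 2 gives the construction. Section 3 counts large orbits of subgroups of a $p$-group and proves Theorem 2. Sections 4 and 5 prove the upper bound in Theorem 1.

Apart from textbook facts and the lower bound of [3] in Theorem 2, we use one outside result, due to Kovács and Praeger [6]:

> **(KP)** Every abelian section of a $p$-subgroup of $S_d$ has order at most $p^{d/p}$.

We write $\operatorname{par}v$ for the sum of the entries of a binary vector $v$, and $e_i$ for unit vectors. The derived subgroup of $G$ is $G'$, and $D_8$ is the isometry group of $\mathbb F_2^2$.

## 2. The construction

We combine the quadratic functions of [3] with a concatenation in the style of Phelps [7]. The new ingredient is a block of length four.

A *small block* is $\mathbb F_2^2$ with the functions $y=x_1+x_2$ and $z=x_1$. A *twisted block* is $\mathbb F_2^4$ with the functions $y=(y_1,y_2)$ and $z$ given by
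$$(y_1,z)=\begin{cases}(x_1+x_2,\;x_1+x_3)&\text{if }\operatorname{par}x=0,\\ (x_1+x_3,\;x_1+x_2)&\text{if }\operatorname{par}x=1,\end{cases}\qquad y_2=y_1+\operatorname{par}x .$$

**Lemma 3.** *The following hold in a block of either kind.*

(a) *$\operatorname{par}y=\operatorname{par}x$. Flipping one bit of $x$ flips exactly one bit of $y$, and each bit of $y$ can be flipped in this way. When words at distance 2 are joined, each fibre of $y$ is an edge or a 4-cycle, properly coloured by $z$.*

(b) *Every map $(y,z)\mapsto(y+u,\ z+s\operatorname{par}y+c)$ is induced by an isometry. On the group of all isometries inducing such maps, $(u,s)$ is a homomorphism whose kernel is regular on each fibre of $y$. In a twisted block, $(y_1,y_2,z)\mapsto(y_2,y_1,z)$ is also induced by an isometry.*

(c) *An isometry that permutes the fibres of $y$ acts as $(y,z)\mapsto(\theta y,z+\varphi(y))$, where $\theta$ is an isometry and $\varphi$ is affine.*

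*Proof.* For small blocks this is immediate. In a twisted block the fibres of $(y,z)$ are the eight antipodal pairs. The neighbours of a word represent all four antipodal pairs of the other parity. This gives (a).

Using even translations and the permutations $(12)(34)$ and $(13)(24)$, we can add $v+(\operatorname{par}x)v'$ to $(x_1+x_2,x_1+x_3)$, for any $v,v'\in\mathbb F_2^2$. So we can translate $(y_1,z)$ independently on the even and the odd words. Flipping $x_4$ and exchanging $x_2,x_3$ changes only $y_2$. Together these yield all the maps in (b). Only the identity and the antipodal map fix every antipodal pair. So the kernel in (b) has order 4 and is transitive on each fibre.

In (c), everything except the affinity of $\varphi$ follows from (a). The permutation induced on the eight antipodal pairs has sign $(-1)^{\sum_y\varphi(y)}$. A bit flip induces four transpositions, and a transposition of coordinates induces two. Hence $\sum_y\varphi(y)=0$, which means that $\varphi$ is affine. ∎

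Let $H\subset\mathbb F_2^n$ be the extended Hamming code, with positions indexed by $\mathbb F_2^m$. It has dimension $k$, and its permutation automorphism group $AGL(m,2)$ acts faithfully on it.

Let $M$ be a *matching*, that is, a set of disjoint 2-subsets (*edges*) of $\mathbb F_2^m$. Call $M$ *independent* if the vectors $a+b$, for $\{a,b\}\in M$, are linearly independent.

Order each edge arbitrarily. Take a twisted block for each edge and a small block for each uncovered point. A word $x\in\mathbb F_2^{2n}$ then determines a vector $y(x)\in\mathbb F_2^n$. Let $\zeta(x)$ be the sum of the values of $z$ over all blocks. For $f:H\to\mathbb F_2$ put
$$C(M,f)=\{x\in\mathbb F_2^{2n}:\ y(x)\in H,\ \ \zeta(x)=f(y(x))\}.$$
If $f$ is quadratic (of degree at most 2), its alternating bilinear form is
$$\beta_f(u,v)=f(u+v)+f(u)+f(v)+f(0).$$
The extended Krotov–Potapov codes are those with $M=\varnothing$ and $f$ quadratic.

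For a block $e$, let $\rho_e(y)$ be the sum of the one or two entries of $y$ belonging to $e$. A word killed by every $\rho_e$ is a union of edges. Therefore **the $\rho_e$ span the dual space $H^*$ exactly when $M$ is independent**. Also $\sum_e\rho_e=0$ on $H$.

**Proposition 4.** *$C(M,f)$ is an extended perfect code. If $M$ is independent and $f$ is quadratic, then it is propelinear. The regular group can be chosen not to move the coordinates of any one prescribed small block.*

*Proof.* The code consists of $2^{k+n-1}$ even words. By Lemma 3(a), two codewords at distance 2 would have $y$-values at distance at most 2, hence equal. They would then differ in a single block and have different $\zeta$, which is impossible.

Choose linear maps $s_e:H\to\mathbb F_2$ such that $\sum_es_e(u)\rho_e(y)=\beta_f(u,y)$ on $H$. Any one $s_e$ can be taken to be zero. Consider the isometries that act on each block as in Lemma 3(b), with parameters $(u,(s_e(u))_e)$ for some $u\in H$. They form a group acting regularly on $\widetilde C=\{x:y(x)\in H\}$. Each of them changes $\zeta+f(y)$ on $\widetilde C$ by a constant. Those for which the constant is zero act regularly on $C(M,f)$. ∎

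**Proposition 5.** *The number of equivalence classes of codes $C(M,f)$, with $M$ independent and $f$ quadratic, is given by (1). Puncturing them gives $(1+O(m/n))n$ times as many classes of perfect codes, and all but a fraction $O(m/n)$ of these are propelinear.*

*Proof.* By Lemma 3(b), reversing an edge or adding an affine function to $f$ gives an equivalent code. So the class of $C(M,f)$ depends only on the $AGL(m,2)$-orbit of $(M,\beta_f)$.

Call an alternating form $\beta$ on $H$ *generic* if its radical contains no word of weight 4 and its stabilizer in $AGL(m,2)$ is trivial. A given nonzero word lies in the radical of a random form with probability $2^{1-k}$. If $\pi$ fixes $\beta$ and $\pi u\ne u$, then $\beta(u,\cdot)$ determines $\beta(\pi u,\cdot)$. So a given $\pi\neq1$ fixes a random form with probability at most $2^{2-k}$. Hence all but a fraction $2^{-n+O(m^2)}$ of the $2^{\binom k2}$ forms are generic.

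Suppose an isometry $\theta$ maps $C(M_1,f_1)$ onto $C(M,f)$, where $\beta_f$ is generic. We show that $\theta$ induces an element of $AGL(m,2)$ taking $(M_1,\beta_{f_1})$ to $(M,\beta_f)$.

Call $v$ a *period* of a code $C$ if $C+v=C$. The union of two small blocks is a period. Conversely, a period of $C(M,f)$ supported on small blocks adds a fixed $u$ to $y$ and a constant to $\zeta$, so $u\in\operatorname{rad}\beta_f$. If the period has weight 4, genericity gives $u=0$, and the period is a union of two small blocks.

At least $n-6m\ge3$ small blocks of the first code are mapped to sets avoiding the twisted blocks of the second. By intersecting two of the resulting periods, we see that some small block is mapped to a small block. Adding $11$ on a small block changes only $\zeta$. It follows that $\theta\widetilde C_1=\widetilde C$.

Join two coordinates if two words of $\widetilde C$ differ exactly there. The components of this graph are the blocks: in a twisted block the joined pairs are $12,34,13,24$. Moreover, two words of a block at distance 2 have the same $y$ exactly when they extend to words of $\widetilde C$ at distance 2. Thus $\theta$ maps blocks to blocks and respects the fibres of $y$ in them. By Lemma 3(c), it induces an isometry of $\mathbb F_2^n$ preserving $H$, and it changes $\zeta$ by an affine function of $y$. The permutation part of the induced isometry is the required element.

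Let $\mathcal M$ be the set of independent matchings. We have shown that the number of classes is
$$(1+2^{-n+O(m^2)})\,|\mathcal M|\,2^{\binom k2}/|AGL(m,2)|.$$
There are $(n/2)^j\prod_{i=0}^{j-1}(n-2^i)$ sequences of $j$ edges with independent differences. In all but a fraction $O(m^2/n)$ of them the edges are disjoint. After division by $j!$, each term is $O(m/n^2)$ times the next, so $j=m$ dominates:
$$|\mathcal M|=(1+O(m^2/n))\,|GL(m,2)|\,n^{m-1}/m!.$$
Since $|AGL(m,2)|=n|GL(m,2)|$, we obtain (1). Restricting to $M=\varnothing$ gives the count of Krotov–Potapov codes stated in the introduction.

Classes of perfect codes correspond to classes of extended perfect codes with a marked coordinate. An isometry with $u=0$, $s=1$, $c=0$ on every block preserves $C(M,f)$ and exchanges the two coordinates of each small block. So each $C(M,f)$ gives at most $n+2m$ marked classes. If $\beta_f$ is generic, every automorphism fixes every block. The at least $n-2m$ small blocks then give distinct classes, which are propelinear by Proposition 4. ∎

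## 3. Counting large orbits of $p$-groups

In this section logarithms are to base $p$, $\tau\ge2$ is an integer, and all groups are $p$-groups of order at most $p^{\tau^3}$.

A subgroup $K$ of index $p^j$ in $G$ is reached from $G$ by $j$ normal steps of index $p$. Hence there are at most $p^{j\tau^3}$ such subgroups. Also $G=\langle g_j\rangle\cdots\langle g_1\rangle K$ for suitable $g_i$. So a $G$-orbit is determined by a $K$-orbit inside it and $j$ group elements.

The first lemma is a variant of Flanders' argument [8].

**Lemma 6.** *If all members of a linear space of alternating forms on $V$ have rank at most $r$, then they all restrict to zero on a common subspace of codimension at most $2r$.*

*Proof.* Take a member $\omega\ne0$, of rank $a$ and with radical $V_1$. For any member $\eta$, choose $U\le V_1$ of dimension $\operatorname{rank}(\eta|_{V_1})$ on which $\eta$ is nondegenerate. The $\eta$-orthogonal decomposition $V=U\oplus U^\perp$ is also orthogonal for $\eta+\omega$, and $\omega$ has rank $a$ on $U^\perp$. So one of $\eta$ and $\eta+\omega$ has rank at least $\dim U+a/2$. Thus all restrictions to $V_1$ have rank at most $r-a/2$. Apply induction to $V_1$. ∎

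**Lemma 7.** *Every $G$ has subgroups $L\le K$ such that $|G:K|\le p^{\tau^2}$, $L$ is generated by $12\tau^2$ elements, and $L'=K'$.*

*Proof.* Choose $K$ minimizing $\log|K'|+\tau\log|G:K|$. Then $|G:K|\le p^{\tau^2}$, and
$$\log|K':K_1'|\le\tau\log|K:K_1|\qquad\text{for all }K_1\le K.\tag{2}$$
Put $V=K/\Phi(K)$ and $Z=K'/(K')^p[K',K]$. Commutation identifies $Z^*$ with a space of alternating forms on $V$.

Choose $\ell=4\tau^2$ independent uniform vectors of $V$, and let $U_i$ be the span of the first $i$. Fix $\omega\in Z^*$ of rank at least $2\tau$. Put $B_i=U_i+\operatorname{rad}\omega$ if $U_i$ has dimension less than $\tau$ modulo the radical, and $B_i=U_i^\perp$ otherwise. In both cases $B_i$ has codimension at least $\tau$.

If $\omega$ vanishes on $U_\ell$, then the $(i+1)$st vector lies in $B_i$ for all but at most $\tau$ values of $i$. This has probability at most $2^\ell p^{-\tau(\ell-\tau)}<p^{-\tau^3}$. So for some choice of the vectors, the space $\mathcal A\le Z^*$ of forms vanishing on $U_\ell$ contains only forms of rank below $2\tau$.

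By Lemma 6, $\mathcal A$ annihilates the image of $K_1'$ for some $K_1\le K$ of index at most $p^{4\tau}$. By (2), $\dim\mathcal A\le4\tau^2$. After adding at most $8\tau^2$ vectors, no nonzero form in $Z^*$ vanishes on the span. Lifts of all these vectors generate a subgroup $L$ with $L'[K',K]=K'$.

This implies $L'=K'$ by an argument of Sims [9], which we recall. Let $\bigoplus\mathfrak k_i$ be the Lie ring of the lower central series of $K$, and let $\bigoplus\mathfrak l_i$ be the subring generated by the image of $L$ in $\mathfrak k_1$. We have $\mathfrak l_2=\mathfrak k_2$. If $\mathfrak l_i=\mathfrak k_i$ with $i\geq2$, the Jacobi identity gives
$$\mathfrak k_{i+1}=[[\mathfrak l_{i-1},\mathfrak l_1],\mathfrak k_1]\subseteq[\mathfrak k_i,\mathfrak l_1]+[\mathfrak l_{i-1},\mathfrak k_2]\subseteq\mathfrak l_{i+1}.$$
Hence $L'=K'$. ∎

The next proof uses B. H. Neumann's device of a largest conjugacy class [10].

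**Lemma 8.** *Let $A$ be an abelian subgroup of $\Gamma$. There is a subgroup $F\le\Gamma$, determined by $\Gamma$ and a list of $2\tau^2+1$ elements, such that $|F'|\le p^\tau$ and $|A:A\cap F|\le p^{\tau^2}$.*

*Proof.* An element $x$ with $|A:C_A(x)|>p^\tau$ commutes with $\tau^2$ random elements of $A$ with probability less than $p^{-\tau^3}$. So the centralizer $E$ of some $\tau^2$ elements of $A$ contains no such $x$. While some $a\in A$ has $|E:C_E(a)|>p^\tau$, replace $E$ by $C_E(a)$. This happens at most $\tau^2$ times, and always $A\le E$.

Choose $a_0\in A$ whose class $\mathcal K=a_0^E$ is largest. Since $|\mathcal K|\le p^\tau$, some subgroup $X\le E$ with at most $\tau$ generators is transitive on $\mathcal K$. Then $|A:C_A(X)|\le p^{\tau^2}$.

For $a\in C_A(X)$ we have $a\mathcal K=(aa_0)^X\subseteq(aa_0)^E$, and maximality gives equality. Hence $a^e\mathcal K=a\mathcal K$ for all $e\in E$. So $[a,e]$ lies in
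$$U=\{u\in E:u\mathcal K=\mathcal K\},$$
a normal subgroup of $E$ of order at most $|\mathcal K|$. Define $F$ by $F/U=Z(E/U)$. Then $C_A(X)\le F$ and $F'\le U$, and $F$ is determined by $E$ and $a_0$. ∎

**Proposition 9.** *Let $W$ act on a set $X$, let $o\in X$, and suppose that all abelian sections of the stabilizer $W_o$ have order at most $p^s$. Call $G\le W$ dense if $|Go|\ge p^{-\tau^2}|X|$. To each dense $G$ one can assign subgroups $D\le K\le F\le W$ with the following properties.*

(a) *$K\le G$, $\ |G:K|\le p^{2\tau^2}$, $\ D\trianglelefteq F$, and $|F':F'\cap D|\le p^\tau$.*

(b) *Put $j(G)=\min\{\log|F_oF'D:D|,\ \log|F:F_oF'D|\}$. The dense groups with $j(G)=j$ give at most $p^{(s^2-(s-j)^2)/2+O(\tau^5)}$ different orbits $Go$.*

*In particular, the dense groups give at most $p^{s^2/2+O(\tau^5)}$ orbits $Go$.*

*Proof.* Lemma 7 gives $K_0\le G$ such that $D=K_0'$ is determined by $12\tau^2$ elements. Apply Lemma 8 to $K_0/D\le N_W(D)/D$ to obtain $\bar F=F/D$, and put $K=K_0\cap F$. Then (a) holds and $A=K/D$ is abelian. There are $p^{O(\tau^5)}$ possible pairs $(D,F)$. Fix one.

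Put $S=F_oD/D$ and $R=S\bar F'\trianglelefteq\bar F$. Write $|R|=p^\sigma$ and $|\bar F:R|=p^\phi$, so that $j=\min(\sigma,\phi)$. Since $R/\bar F'$ is an abelian section of $W_o$, we have $\sigma\le s+\tau$. Also
$$|AS|/|\bar F|=|Ko|/|Fo|\ge p^{-3\tau^2}.$$
So there are $p^{O(\tau^5)}$ possibilities for the subgroup $E_0=AR$. Fix it, and fix $\phi$ cosets of $R$ that generate $E_0/R$. Choose elements $a_1,\dots,a_\phi\in A$ in these cosets.

Start with $E=E_0$ and run through $i=1,\dots,\phi$. Whenever $a_i\notin Z(E)$, record $i$ and $a_i$, and replace $E$ by $C_E(a_i)$.

Throughout, $A\le E$, and hence $ER=E_0$. Thus a recorded $a_i$ has at most $|E\cap R|$ possible values, and each replacement divides $|E\cap R|$ by at least $p$. At most $j$ elements are recorded. So the number of possible records is at most
$$2^\phi\prod_{i=0}^{j-1}p^{\sigma-i}\le p^{sj-j^2/2+O(\tau^4)}.$$

The record determines the final group $E$, and all the $a_i$ lie in $A_1=A\cap Z(E)$. So $A_1R=E_0$, and therefore $|A_1S|\ge p^{-\tau}|E_0|$. This has two consequences.

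First, $A_1(Z(E)\cap S)$ has index at most $p^\tau$ in $Z(E)$. So there are only $p^{O(\tau^4)}$ possibilities for the set $A_1S$.

Second, $A_2=A_1(A\cap S)$ has index at most $p^\tau$ in $A$. The set $A_2S=A_1S$ determines the orbit of $o$ under the preimage of $A_2$, a subgroup of index at most $p^{2\tau^2+\tau}$ in $G$. A further $O(\tau^2)$ elements of $W$ determine $Go$. ∎

**Proof of Theorem 2.** The size of a perfect code is a power of $p$. So if the code is transitive, a Sylow $p$-subgroup of its automorphism group is transitive on it. Up to equivalence, the code is therefore an orbit $G0$ with $G\le W=\mathbb F_p^N\rtimes P$, where $P$ is a fixed Sylow $p$-subgroup of $S_N$.

The density of the code is $1/(1+(p-1)N)$, and $|W|\le p^{2N}$. By (KP), Proposition 9 applies with $s=N/p$ and $\tau=\lceil(2N)^{1/3}\rceil$. This gives the upper bound. The lower bound is that of [3], quoted in the introduction. ∎

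## 4. Approximate structure

From now on $p=2$ and logarithms are to base 2. We need a small estimate of the kind studied in [6, 11].

**Lemma 10.** *Let $T$ be a transitive 2-group of degree $d$ and let $B\trianglelefteq T$. Put $\alpha=\log|B:[B,T]|$ and $\mu=\log|B|$. Then $6\alpha+\mu\le29d/8$, unless $d=4$ and $B=D_8$, in which case $6\alpha+\mu=30d/8$.*

*Proof.* Let $w(d)$ be the largest number of generators needed by a submodule of the permutation module $\mathbb F_2^d$ of a transitive 2-group. Clearly $w(1)=w(2)=1$.

In degree $2d$, take a subgroup of index 2 with two orbits, one of them $\Omega$. For a submodule $U$, let $U_1=U\cap\mathbb F_2^\Omega$, and let $U_2$ be the projection of $U$ to $\mathbb F_2^\Omega$. Then $U$ is generated by generators of $U_1$ and lifts of generators of $U_2/U_1$. So $w(2d)\le2w(d)$, and $w(4)\le2$.

When $|\Omega|=4$, either $\dim U_2\le3$ or $U_2$ is the whole module, which is cyclic. In both cases three generators suffice. Hence $w(8)\le3$, and $w(d)\le3d/8$ for $d\ge8$.

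Now let $\bar T,\bar B$ be the groups induced on a system of imprimitivity with parts of size 2. The kernel $U$ of $B\to\bar B$ is a submodule of $\mathbb F_2^{d/2}$, and
$$\alpha\le\dim U/[U,\bar T]+\log|\bar B:[\bar B,\bar T]|.$$
The first term is the number of generators of $U$. By induction, $\alpha\le0,1,2,4$ for $d=1,2,4,8$ respectively, and $\alpha\le7d/16$ for $d\ge16$. Since $\mu\le d-1$, this settles everything except the case $d=8$, $\alpha=4$.

In that case $U$ is not a cyclic module. So $U\ne\mathbb F_2^4$, and $\bar T$ contains no 4-cycle, whence $|\bar T|=4$. Thus $\mu\le5$ and $6\alpha+\mu\le29$. ∎

Let $C\ni0$ be an extended perfect code and $G$ a 2-group of isometries acting transitively on it. A *frame* is a family of disjoint pairs of coordinates, each invariant under $G$, such that the union of any two is the support of a codeword.

**Proposition 11.** *For every $\gamma\in(0,1/4)$ there is $c>0$ such that the following holds for large $n$. All but $2^{(1/2-c)n^2}$ classes of transitive extended perfect codes of length $2n$ contain a code that has, for some $G$, a frame of at least $(1-2\gamma)n$ pairs.*

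*Proof.* As in Theorem 2, we may assume $C=G0$ with $G\le W=D_8\wr P$, where $P$ is a Sylow 2-subgroup of $S_n$. The group $W$ permutes $n$ fixed *standard pairs* of coordinates, which we treat as small blocks. In the resulting coordinates $y,z\in\mathbb F_2^n$, an element $g\in D_8^n$ acts by
$$(y,z)\mapsto(y+u_g,\ z+s_g\circ y+c_g),\tag{3}$$
where $\circ$ is the entrywise product. Let $Z\cong\mathbb F_2^n$ be the group of translations of $z$. Fix $\varepsilon>0$, small in terms of $\gamma$. The implied constants below are absolute.

*Step 1.* Apply Proposition 9 with $s=n$ and $\tau=\lceil(4n)^{1/3}\rceil$. After discarding $2^{(1-\varepsilon^2)n^2/2+o(n^2)}$ codes, we may assume $j=j(G)>(1-\varepsilon)n$. Then
$$|F:F'|\ge2^{2j-\tau},\qquad |F|=|F0|\,|F_0|\ge2^{2n-3\tau^2}\,2^{j-\tau}.$$
So $6\log|F:F'|+\log|F|\ge15n-O(\varepsilon n)$.

The group $F$ acts faithfully on the $4n$ facets of the cube. Let $\Omega_1,\Omega_2,\dots$ be its orbits, and $T_i$ the group induced on $\Omega_i$. Let $B_i\trianglelefteq T_i$ be induced by the pointwise stabilizer of the earlier orbits. Then
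$$|F|=\prod|B_i|,\qquad |F:F'|\le\prod|B_i:[B_i,T_i]|.$$
Call $\Omega_i$ *good* if it has size 4 and $B_i=D_8$. By Lemma 10, only $O(\varepsilon n)$ facets lie outside good orbits.

Suppose a good orbit $\Omega$ is not the set of facets of a standard pair. There are two cases.

- If $\Omega$ is not closed under taking opposite facets, the opposite facets form another orbit with the same pointwise stabilizer. That orbit is not good, since the later of the two has trivial $B_i$.
- Otherwise $\Omega$ consists of the facets of two coordinates from different standard pairs. An element of $F$ exchanges these coordinates exactly when it exchanges their partners. So the facets of the partners lie in no good orbit, since the later $B_i$ could not exchange its two coordinates.

Each facet outside the good orbits arises at most twice in this way. Hence $F$ fixes all but $O(\varepsilon n)$ standard pairs.

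On the remaining pairs $F$ induces a group of order $2^{O(\varepsilon n)}$. It follows that $|F:F\cap D_8^n|$ and $|F':F'\cap Z|$ are $2^{O(\varepsilon n)}$. By (KP), $|F'|\ge2^{-2n}|F|\ge2^{n-O(\varepsilon n)}$. Put $G^*=G\cap D_8^n$ and $Z_G=G\cap Z$. Proposition 9(a) now gives
$$|G:G^*|\le2^{O(\varepsilon n)},\qquad |Z:Z_G|\le2^{O(\varepsilon n)}.\tag{4}$$

*Step 2.* The codewords of weight 4 form a Steiner quadruple system. A proper subsystem of such a system has at most half of its points, so $m+2$ points generate the whole system. Hence $|G_0|\le(2n)^{m+2}$ and $|G|\le2^{2n+o(n)}$.

By (4), the space $Y=\{u_g:g\in G^*\}$ has codimension $O(\varepsilon n)$, since $2^n|Y|\ge|G^*0|$. Let $J$ be the complement of an information set of $Y$. For $i\notin J$ choose $g_i\in G^*$, with parameters $u_i,s_i,c_i$, such that $u_i$ agrees with $e_i$ outside $J$.

The group generated by $Z_G$ and the $g_i$ has order at least $|Z_G||Y|\ge2^{2n-O(\varepsilon n)}$. So $O(\varepsilon n)$ extra elements suffice to generate $G$. Let $I$ be a minimal set such that $Z_G$, the extra elements and the $g_i$ with $i\in I$ generate $G$.

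Record the following data, which have $2^{O(\varepsilon n^2)}$ possible values:

- $Z_G$, $I$, $J$ and the extra elements;
- for each $i\notin J$: $u_i$, the class of $c_i$ modulo $Z_G$, and the entries of $s_i$ on $J\cup\{i\}$.

To determine $G$, it remains to give the entries $(s_{ij},s_{ji})$ for each 2-set $\{i,j\}$ that avoids $J$ and meets $I$.

By (3), the commutator $[g_i,g_j]\in Z_G$ is the translation of $z$ by $s_i\circ u_j+s_j\circ u_i$. This equals $s_{ij}e_j+s_{ji}e_i$ plus a vector known from the record. Write $i\sim j$ if $e_i+e_j\in Z_G$; this is an equivalence relation. No $e_i$ lies in $Z_G$, because $C$ has distance 4. So $(s_{ij},s_{ji})$ has at most two possible values if $i\sim j$, and at most one otherwise. Each record therefore gives at most $2^h$ codes, where $h$ is the number of 2-sets $\{i,j\}$ that meet $I$ and have $i\sim j$.

Suppose $G$ moves at least $\gamma n$ standard pairs. By averaging, some $g\in G$ moves at least $\gamma n/2$ of them. Its permutation matrix $\bar g$ then has $\operatorname{rank}(1+\bar g)\ge\gamma n/4$. The image of $[G^*,G]$ in $Y$ contains $(1+\bar g)Y$. By minimality, the $g_i$ with $i\in I$ are independent modulo $Z_G\Phi(G)$. Hence
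$$|I|\le\log|G:Z_G[G^*,G]|\le n-\gamma n/4+O(\varepsilon n),$$
and $h\le\binom n2-\binom{n-|I|}2\le(1/2-\gamma^2/32+O(\varepsilon))n^2$.

Suppose instead that every class of $\sim$ has size at most $(1-\gamma)n$. Then $h\le(1-\gamma)n^2/2$.

For small $\varepsilon$, these two cases and the codes discarded in Step 1 account for at most $2^{(1/2-c)n^2}$ codes. In every other case, the $G$-invariant standard pairs in the largest class of $\sim$ form the required frame. ∎

## 5. Exact structure

Let $\gamma$ be a small absolute constant, chosen in §5.3. Let $C\ni0$ and $G$ have a frame that is maximal under inclusion and has $b=n-t$ pairs, where $t\le2\gamma n$. Let $T$ be the set of the other $2t$ coordinates.

Write words as $(y,z,w)$, with $y,z\in\mathbb F_2^b$ and $w\in\mathbb F_2^T$. The group $G$ acts on $(y,z)$ through $D_8^b$ as in (3), and on $w$ through a group $\Gamma$ of isometries.

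### 5.1. Fibres and labels

Put $C_w=\{(y,z):(y,z,w)\in C\}$, so that $gC_w=C_{gw}$. A codeword fixed by the coordinate permutations of $G$ is a period of $C$, by transitivity. So $C$ is invariant under adding even vectors to $z$. Since the distance is 4,
$$C_0=\{(y,z):\ y\in Y,\ \operatorname{par}z=q(y)\}$$
for some function $q$, where $Y$ now denotes the linear code $\{u_g:g\in G\text{ fixes }w=0\}$. By (3), all derivatives of $q$ are affine, so $q$ is quadratic.

The code $Y$ is even and has no word of weight 2. So the $b>n/2$ unit vectors lie in distinct odd cosets, and $Y$ has codimension at least $m+1$. Hence
$$2^{2n-m-2}=|C|=|C_0|\,|\Gamma0|\le2^{2b-m-2}\,2^{2t}.$$
The two ends are equal. So $\Gamma$ is transitive on $\mathbb F_2^T$, and $Y$ is a shortened extended Hamming code of dimension $k-t$, with exactly $n$ odd cosets.

The images of $C_0$ under $D_8^b$ are the $2^{b+1}$ sets
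$$\{(y,z):\ y\in u+Y,\ \operatorname{par}z=q(y+u)+\ell(y)\},\qquad \ell\text{ affine}.$$
Call $u+Y$ the *coset* of such a set. Its *complement* is obtained by adding 1 to $\ell$.

Let $\Lambda$ be the set of the $2^b$ complementary couples. The quotient of $D_8^b$ by its centre is elementary abelian and acts transitively on $\Lambda$. This makes $\Lambda$ a vector space, with the couple of $C_0$ as zero, on which $D_8^b$ acts by translations. Taking cosets is a linear map $\Lambda\to\mathbb F_2^b/Y$.

Let $\Psi(w)\in\Lambda$ be the couple of $C_w$. Then $\Psi(gw)=\Psi(w)+\Psi(g0)$ for $g\in\Gamma$. So the image of $\Psi$ is a subspace; let $\delta$ be its dimension. Give the edge $\{w,w+e_a\}$ of the cube $\mathbb F_2^T$ the *label* $\Psi(w)+\Psi(w+e_a)$. Labels are invariant under $\Gamma$.

We claim that exactly $t$ labels occur at each vertex, each on two edges, and that they have distinct cosets.

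Take a codeword $x$ with $T$-part $w+e_a$. Flip $a$ and both coordinates of one frame pair. Flipping a suitable fourth coordinate $a'$ then gives a codeword. If $a'$ were in another frame pair, adding a period would give a codeword at distance 2 from $x$. So $a'\in T\setminus\{a\}$, and $C_{w+e_a}$ and $C_{w+e_{a'}}$ have the same coset. On the other hand, fibres over distinct neighbours of $w$ are disjoint. So two of them with the same coset are complementary, and no three have the same coset. This proves the claim.

By transitivity, the same labels $\lambda_1,\dots,\lambda_t$ occur at every vertex. They span the image of $\Psi$, so
$$\Delta:=t-\delta\ge0.$$
Their cosets $\sigma_1,\dots,\sigma_t$ are odd. They contain no unit vector, because $C$ has no word of weight 2. Thus
$$e_1+Y,\ \dots,\ e_b+Y,\ \sigma_1,\ \dots,\ \sigma_t\quad\text{are all the odd cosets of }Y.\tag{5}$$

Let $P^i_w\subset T$ be the pair of directions with label $\lambda_i$ at $w$. In the square spanned by $P_w^i$ at $w$, the two edges not containing $w$ have a common label $\lambda_{i^*}$. By transitivity, $i^*$ does not depend on $w$. Looking from the opposite corner gives $i^{**}=i$. Applying the definition at the vertex $e_a$ gives
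$$a\in P^i_0,\quad P^i_{e_a}=\{a,c\}\quad\Longrightarrow\quad c\in P^{i^*}_0.\tag{6}$$

### 5.2. A bound on $t$

Call $i$ *free* if $\lambda_i$ occurs in no vanishing sum of four distinct labels. The space of linear relations among the labels has dimension $\Delta$. So the relations of length four are spanned by at most $\Delta$ of them, and at least $t-4\Delta$ indices are free.

For free $i$ we have
$$P^i_{w+e_c}=P^i_w\qquad\text{whenever }c\notin P^i_w\cup P^{i^*}_w.\tag{7}$$
To see this, let $a\in P^i_w$ and let $c$ have label $\lambda_j$ at $w$. The labels of the square spanned by $a,c$ sum to zero. By freeness, its other two edges have labels $\lambda_i$ and $\lambda_j$. If the two edges labelled $\lambda_i$ were adjacent, then $j=i^*$. So they are parallel, which proves (7).

Next, **every free $i$ has $i^*\ne i$**. If $i^*=i$, then $P^i_w$ is also unchanged by steps in its own two directions. By (7), it is then a constant pair $\{a,a'\}$, and hence $G$-invariant. Moreover $\Psi(e_a+e_{a'})=0$, and $C_{e_a+e_{a'}}$ is disjoint from $C_0$, so it is the complement of $C_0$. Thus $\{a,a'\}$ together with any frame pair supports a codeword. This contradicts the maximality of the frame.

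The stabilizer $\Gamma_0$ consists of coordinate permutations preserving each $P_0^i$. By (6), such a permutation swaps $P_0^i$ exactly when it swaps $P_0^{i^*}$. Therefore
$$\log|\Gamma_0|\le t-\tfrac12(t-4\Delta)=t/2+2\Delta.\tag{8}$$

The values of $\Psi$ with coset $Y$ form a space of dimension at least $\delta-m-1$. They correspond to distinct linear functions $\ell$ on $Y$, the fibre having equation $\operatorname{par}z=q(y)+\ell(y)+\text{const}$.

If $g\in G$ acts trivially on $\mathbb F_2^T$, it preserves both this fibre and $C_0$. Comparing the two equations under (3) gives $\ell(u_g)=0$. These vectors $u_g$ form a subgroup of index at most $|\Gamma_0|$ in $Y$. So $\delta-m-1\le\log|\Gamma_0|$. With (8), this gives
$$t\le6\Delta+2m+2.\tag{9}$$

### 5.3. Codes with $\Delta\ge1$ are rare

Fix $t$ and $\delta$. We make the following choices, up to equivalence.

- After permuting the frame pairs, there are at most $\binom nt\le2^{mt}$ choices for $Y$.
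- Swaps inside frame pairs add arbitrary linear functions to $q$. This leaves $2^{\binom{k-t}2}$ choices for $q$.
- After permuting $T$, the group $\Gamma$ lies in a fixed 2-group of order at most $2^{4t}$. This leaves at most $2^{16t^2}$ choices for $\Gamma$.
- There are at most $2^{n\delta}$ choices for the image of $\Psi$.

Let $\mathcal O$ consist of the $2^{\delta+1}$ sets belonging to the couples in this image. Let $Q$ be the permutation group induced on $\mathcal O$ by its stabilizer in $D_8^b$. Complementation $\kappa$ is central in $Q$, and $Q'\le\langle\kappa\rangle$. Together with $\kappa$, some $\delta$ elements generate a transitive subgroup. An element of $Q$ is determined by its commutators with these elements and by the image of $C_0$. Hence $|Q|\le2^{2\delta+1}$.

The action of $G$ on the fibres and their complements defines a homomorphism $\Gamma\to Q$. This homomorphism determines every $C_w$, and hence $C$. As $\Gamma$ has at most $4t$ generators, there are $2^{O(t^2)}$ such homomorphisms.

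The logarithm of the number of classes is therefore at most
$$\binom{k-t}2+n\delta+O(t^2+mt)=\binom k2-n\Delta+O(t^2+m^2).$$
By (9), either $t\le4m+4$ or $t\le12\Delta$. So $t^2=O(m^2+\gamma n\Delta)$, with an absolute constant. Choose $\gamma$ small enough that the displayed bound is at most $\binom k2-n/2$ for all $\Delta\ge1$ and large $n$. Summing over $t$ and $\delta$, we find that at most
$$n^2\,2^{\binom k2-n/2}\tag{10}$$
classes have $\Delta\ge1$.

### 5.4. Codes with $\Delta=0$ come from the construction

Now the labels are linearly independent. So every $i$ is free and $i^*\ne i$.

*The blocks.* For each $w$, the sets $P^i_w\cup P^{i^*}_w$ partition $T$ into 4-sets. By (7), a step in direction $c$ preserves all parts not containing $c$, and hence also the remaining part. So the parts do not depend on $w$, and each is $G$-invariant. Again by (7), the coefficients of $\lambda_i,\lambda_{i^*}$ in $\Psi(w)$ depend only on the restriction of $w$ to the corresponding part. They define a map $\psi:\mathbb F_2^4\to\mathbb F_2^2$.

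By (6), we can number the four coordinates so that
$$P^i_0=\{1,3\},\qquad P^{i^*}_0=\{2,4\},\qquad P^i_{e_1}=\{1,2\}.$$
Then
$$\psi(0)=\psi(e_1+e_2)=00,\qquad \psi(e_1+e_3)=\psi(e_1+e_4)=11,$$
$$\psi(e_1)=\psi(e_3)=10,\qquad \psi(e_2)=\psi(e_4)=01.$$
Flipping both coordinates of $P_w^i$ adds $11$ to $\psi$, and afterwards the other two coordinates carry the label $\lambda_i$. So $\psi$ is constant on antipodal pairs, and the listed values determine it. It is the function $y$ of a twisted block.

*The code.* Regard the frame pairs as small blocks and the parts of $T$ as twisted blocks. Let $\hat y\in\mathbb F_2^b\times\mathbb F_2^t$ and $\zeta$ be the resulting functions, as in Section 2. The cosets (5) are the parity-check columns of an extended Hamming code $H$, and every codeword has $\hat y\in H$.

By Lemma 3(a), the distance-2 graph on a fibre of $\hat y$ is connected, regular and bipartite, and $\zeta$ distinguishes its two sides. The code meets each fibre in an independent set. Since $|C|=2^{n-1}|H|$, it contains exactly half of each fibre over $H$, and that half must be one side. So $C=C(M,f)$ for some matching $M$ and some function $f$.

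The group $G$ preserves each block and acts on $\hat y$ by all the translations of $H$. By Lemma 3(c), its elements change $\zeta$ by affine functions of $\hat y$. So all derivatives of $f$ are affine, and $f$ is quadratic.

*Independence of $M$.* Suppose a nonzero word $v=(0,v')\in H$ is a union of edges. Given $u\in Y$, choose $g\in G$ that fixes $w=0$ and has $u_g=u$. On each twisted block, $g$ is a coordinate permutation preserving $y$. So it is the identity or $(13)(24)$, and the latter adds $\operatorname{par}y$ to $z$.

Thus $g$ changes $\zeta$ by a constant plus a sum of functions $\rho_e$, all of which vanish at $v$. Hence $\beta_f((u,0),v)=0$ for all $u\in Y$. This says that $f(u,v')+f(u,0)$ is constant on $Y$. So a word $w$ with $y$-value $v'$ has $\Psi(w)=0$. But $\Psi(w)=\sum v'_i\lambda_i\ne0$, a contradiction. Hence $M$ is independent.

### 5.5. Proof of Theorem 1

Propositions 4 and 5 give the lower bounds.

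By Proposition 11, (10) and §5.4, all but
$$2^{(1/2-c)n^2}+n^2\,2^{\binom k2-n/2}=O\bigl(2^{\binom k2-n/3}\bigr)$$
classes of transitive extended perfect codes of length $2n$ contain a code $C(M,f)$ with $M$ independent and $f$ quadratic. Proposition 5 counts the latter classes. This proves (1) for both transitive and propelinear codes.

The parity extension of a transitive perfect code is transitive, and each exceptional extended class has at most $2n$ punctured classes. So the statement for length $2n-1$ also follows from Proposition 5. ∎
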